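\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Lefschetz theorems in higher codimension for singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

On a smooth complex projective variety of dimension $d$, Hodge cycles of degree $2$ are algebraic by the Lefschetz $(1,1)$ theorem, and hard Lefschetz gives the same conclusion in degree $2d-2$. Arapura \cite[thm 7.8]{A} carried the first statement over to an arbitrary projective variety $X$, by showing that motivic cohomology $H^2_M(X,\Z(1))$ maps onto the Hodge cycles in $H^2(X,\Z(1))$. Let us call a Hodge cycle in $H^{2p}(X,\Q)$ {\em motivic} if it comes from $H^{2p}_M(X,\Q(p))$. Bloch's example of two threefolds glued along a surface \cite[appendix A]{J} shows that Hodge cycles of degree $4$ need not be motivic. Arapura conjectured that such examples do not exist over $\overline{\Q}$ \cite[conj 8.1]{A}.

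Our main result, theorem~\ref{thm:range}, gives the exact range in which his theorem persists. Suppose that the singular locus of $X$ has dimension at most $s$, and that a resolution of $X$ satisfies the usual Hodge conjecture. Then all Hodge cycles of degree $2p$ are motivic provided that
$$p=1\quad\text{or}\quad 2p>d+s,$$
and for every other triple $(d,s,p)$ there is a normal counterexample. When $2p>d+s$, the Hodge cycles are even represented by algebraic cycles which miss the singular locus.

For curves we can say more, and no conjecture enters. If $X$ is normal, then all Hodge cycles of degree $2d-2$ are motivic as soon as the surface singularities transversal to the codimension two strata have rational homology spheres as links (theorem~\ref{thm:curves}). This local condition is the best possible, because every other normal surface singularity occurs as the only transversal singularity of a counterexample (theorem~\ref{thm:sharp}). The positive statement also holds when $X$ is $\Q$-factorial. In particular, Arapura's conjecture is true in all degrees, and over $\C$, for threefolds with isolated, rational or $\Q$-factorial singularities. We do not prove the conjecture in full. We do show that for any one triple outside the above range, it implies the Bloch--Beilinson conjecture for zero cycles on all surfaces over $\overline{\Q}$, even if the usual Hodge conjecture is granted.

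The counterexamples owe their basic idea, the comparison of two copies of a variety with large Chow groups, to Bloch's example; see also \cite[\S 5]{BV} for a discussion of it and of a variant due to Srinivas. On the positive side, Dan and Kaur \cite{DK} prove a Hodge conjecture for operational Chow groups of odd dimensional hypersurfaces with $A_n$ singularities. Park and Popa \cite{PP} relate Weil divisors to the Hodge theory of $H^{2d-2}(X)$. Burke, Popa and Shen \cite{BPS} prove that the neighbouring group $H^5_M(X,\Q(2))$ vanishes for projective threefolds with isolated klt type singularities.

Varieties are irreducible and defined over $\C$ unless we say otherwise. Cohomology, homology and Chow groups have rational coefficients, and Tate twists are suppressed. Denominators cannot be avoided for $2\le p\le d-1$, even in the smooth case \cite{K}. We write $h$ for the hyperplane class of a projective space, and often use the same symbol for a class and its pullbacks.

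\section{Motivic Hodge cycles}

A Hodge cycle of degree $2p$ on a projective variety $X$ is an element of $H^{2p}(X,\Q)\cap F^p$. For any scheme $E$ of finite type, $H^n_M(E,p)$ denotes the rational motivic cohomology of weight $p$, defined with the cdh topology \cite{FV}. If $Y$ is smooth, then $H^{2p}_M(Y,p)=CH^p(Y)$. Thus a class $\gamma\in CH^p(Y)$ has a restriction $\gamma|_E\in H^{2p}_M(E,p)$ along any morphism $E\to Y$. This vanishes if $\gamma$ is represented by a cycle disjoint from the image of $E$.

Let $\pi:\tilde X\to X$ be a resolution which is an isomorphism outside a closed set $\Sigma\subset X$, and put $E=\pi^{-1}\Sigma$. We take the following facts from \cite[lemma 2.2, thm 6.2, prop 4.1]{A}. The map $\pi^*$ is injective on Hodge cycles. There is a cycle map from $H^{2p}_M(X,p)$ to Hodge cycles, compatible with the usual one on $\tilde X$. There is a Mayer--Vietoris sequence
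\begin{equation}\label{eq:MV}
H^{2p}_M(X,p)\to CH^p(\tilde X)\oplus H^{2p}_M(\Sigma,p)\to H^{2p}_M(E,p).
\end{equation}

\begin{lemma}\label{lemma:crit}
Let $\alpha$ be a Hodge cycle of degree $2p$ on $X$.
\begin{enumerate}
\item If $\pi^*\alpha=[\gamma]$ for some $\gamma\in CH^p(\tilde X)$ with $\gamma|_E=0$, then $\alpha$ is motivic.
\item If $\alpha$ is motivic, then $\pi^*\alpha=[\gamma]$ for a class $\gamma$ which restricts to zero along every morphism $E'\to \tilde X$ whose composite with $\pi$ factors through a smooth variety of dimension less than $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the pair $(\gamma,0)$ lifts to $H^{2p}_M(X,p)$ by \eqref{eq:MV}. The class of the lift has the same pullback as $\alpha$, so it equals $\alpha$. In (2), take for $\gamma$ the pullback of a motivic lift of $\alpha$, and note that $CH^p$ vanishes on a smooth variety of dimension less than $p$.
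\end{proof}

We will also use some formal properties of motivic cohomology. It is represented in Voevodsky's category of motives, where $M(\Theta\times Y)=M(\Theta)\otimes M(Y)$ \cite[\S 4.1]{V}. So for a fixed scheme $\Theta$, the functor $Y\mapsto H^*_M(\Theta\times Y,*)$ on smooth varieties has Gysin sequences, and pushforwards along projective morphisms satisfying the projection formula. Finally, for a projective scheme $E$ the group $K^0(E)$ is the direct limit of the groups $K^0(Y)$ over all maps from $E$ to smooth varieties $Y$ \cite[\S 3]{F1}. Hence there is a natural Chern character $K^0(E)\to\bigoplus_p H^{2p}_M(E,p)$.

\section{Hodge cycles of high degree}

Let $X\subset\PP^N$ have dimension $d$, and let $\Sigma=\Sing X$ have dimension at most $s$. Put $U=X-\Sigma$, and fix a resolution $\pi:\tilde X\to X$ which is an isomorphism over $U$. Let $L$ be the pullback of the hyperplane class to $\tilde X$, and let $q=d-p$. The next lemma is a form of hard Lefschetz for intersection cohomology. We deduce it from older results.

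\begin{lemma}\label{lemma:HL}
Suppose that $p>s$ and $2p\ge d$. For every Hodge cycle $\alpha\in H^{2p}(X)$, there is a Hodge cycle $\eta\in H^{2q}(\tilde X)$ with $\pi^*\alpha=L^{d-2q}\eta$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset \PP^N$ be a general linear space of codimension $d-2q$. Its preimage $Y\subset \tilde X$ is smooth of dimension $2q$. Denote the inclusion by $i$. Since $H^{2p}(\Sigma)=0$, the class $\alpha$ comes from $H_c^{2p}(U)\cong H_{2q}(U)$. The Lefschetz theorem for smooth quasiprojective varieties \cite[II.1.1]{GM} says that $H_{2q}(Y\cap U)\to H_{2q}(U)$ is surjective. Therefore $\pi^*\alpha\in i_*H^{2q}(Y)$.

Let $I=i^*H^{2q}(\tilde X)$. As $\Lambda$ varies, the total space of the varieties $Y$ is a Grassmann bundle over $\tilde X$. Its cohomology is generated by classes from $\tilde X$ and from the parameter space. By the global invariant cycle theorem \cite[4.1.1]{D}, $I$ is therefore the space of monodromy invariants in $H^{2q}(Y)$. The monodromy is semisimple \cite[4.2.6]{D} and preserves the intersection form, so $H^{2q}(Y)=I\oplus I^\perp$. But $I^\perp=\ker i_*$. Thus
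$$\pi^*\alpha\in i_*i^*H^{2q}(\tilde X)=L^{d-2q}H^{2q}(\tilde X).$$
Polarizable Hodge structures are semisimple, so we can choose a preimage which is a Hodge cycle.
\end{proof}

\begin{thm}\label{thm:high}
Suppose that $2p>d+s$, and that some resolution of $X$ satisfies the Hodge conjecture in codimension $d-p$. Then every Hodge cycle of degree $2p$ on $X$ is the class of a rational combination of complete subvarieties of $U$. In particular, it is motivic.
\end{thm}

\begin{proof}
We keep the notation of the last proof. Now $\Lambda$ has codimension $2p-d>s$, so $Y\subset U$. Let $X'$ be the resolution in the statement. Pulling $\eta$ back to a common resolution and pushing it forward gives a Hodge cycle on $X'$ with the same image as $\eta$ in $H_{2p}(X)$. This cycle is algebraic. Hence so is $\eta|_U$, and so is $i^*\eta$. Therefore $\pi^*\alpha=i_*i^*\eta$ is represented by a cycle supported on $Y$. This cycle misses $E$, so lemma~\ref{lemma:crit} applies.
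\end{proof}

The hypothesis on the resolution is automatic for $d-p\le 1$. It holds for $d-p=2$ if $X$ is rationally connected \cite{BS}. Note also that the structure sheaf of a complete subvariety of $U$ is a perfect complex on $X$. So the Hodge cycles in the theorem are of the form $ch_p(\xi)$ with $\xi\in K^0(X)\otimes\Q$.

\section{Lefschetz theorem for curves}

Let $X$ be normal of dimension $d\ge2$, and let $S\subset X$ be a general linear section of dimension two. It is a normal surface, and it meets $\Sigma$ in finitely many general points of the components of codimension two. We call the germs of $S$ at these points the {\em transversal singularities} of $X$. Recall that the link of a normal surface singularity is a rational homology sphere if and only if the exceptional curve of a normal crossing resolution has $H^1=0$, that is, if it is a tree of rational curves \cite{M1}.

\begin{thm}\label{thm:curves}
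Let $X$ be a normal projective variety of dimension $d\ge 2$. Suppose that each codimension two component of $\Sing X$ satisfies one of the following conditions:
\begin{enumerate}
\item the transversal singularity along it has a rational homology sphere as link;
\item the local ring of $X$ at its generic point is $\Q$-factorial.
\end{enumerate}
Then every Hodge cycle of degree $2d-2$ on $X$ is motivic. If every such component satisfies (2), then these Hodge cycles are spanned by complete curves in the smooth locus.
\end{thm}

\begin{proof}
We can assume that $E$ is a simple normal crossing divisor. By lemma~\ref{lemma:HL} and the Lefschetz $(1,1)$ theorem on $\tilde X$, after scaling the given Hodge cycle $\alpha$ we have $\pi^*\alpha=L^{d-2}[D]$ for a divisor $D$. Choose $S$ general with respect to $D$. By Bertini, $\tilde S=\pi^{-1}S$ is a resolution of $S$ whose exceptional curve $\Theta=E\cap\tilde S$ is reduced with simple normal crossings.

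Let $E_0$ be a component of $E$ which meets $\tilde S$. Since $\pi_*[E_0]=0$, we have
$$D\cdot(E_0\cap \tilde S)=\pi^*\alpha\cdot E_0=0.$$
The components of $E_0\cap\tilde S$ are general fibres of the Stein factorization of $E_0\to\pi(E_0)$, so they are homologous to each other. Thus $D$ has degree zero on every component of $\Theta$.

Let $y\in S\cap\Sigma$, and let $\Theta_y$ be its preimage. In case (1), $\Theta_y$ is a tree of rational curves, so $\OO(D)$ is trivial on it. In case (2), we can assume after scaling that $\pi_*D$ is Cartier near $y$. There $D-\pi^*\pi_*D$ is an exceptional divisor of degree zero on the components of $\Theta_y$. Its restriction to $\tilde S$ vanishes near $\Theta_y$, because the intersection matrix is negative definite. So in this case $\OO_{\tilde S}(D)$ is trivial on a neighbourhood of $\Theta_y$. Altogether, $\OO_\Theta(D)\cong\OO_\Theta$.

Now consider
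$$\xi=(1-[\OO(-L)])^{d-2}\,(1-[\OO(-D)])\in K^0(\tilde X).$$
The Koszul complex of the equations of $S$ resolves $\OO_\Theta$ on $E$. Therefore
$$\xi|_E=[\OO_\Theta]-[\OO_\Theta(-D)]=0$$
in $K^0(E)$. It follows that $\gamma=ch_{d-1}(\xi)=L^{d-2}D$ restricts to zero in $H^{2d-2}_M(E,d-1)$, and $\alpha$ is motivic by lemma~\ref{lemma:crit}.

If (2) holds everywhere, then $\OO_{\tilde S}(D)$ descends to a line bundle on $S$. This has a rational section whose divisor avoids the finite set $S\cap\Sigma$, and that divisor represents $\gamma$.
\end{proof}

Rational singularities satisfy (2), since a two dimensional rational singularity has finite class group \cite[prop 17.1]{L}.

\begin{cor}\label{cor:three}
Let $X$ be a complex projective threefold which either has isolated singularities, or is normal and satisfies the hypothesis of theorem~\ref{thm:curves}. Then all Hodge cycles on $X$ are motivic. If $X$ has rational singularities, then they are components of Chern characters of elements of $K^0(X)\otimes\Q$.
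\end{cor}

\begin{proof}
Degree $0$ is trivial, degree $2$ is Arapura's theorem, and degrees $4$ and $6$ follow from theorems~\ref{thm:high} and~\ref{thm:curves}. With rational singularities, the classes in degrees $4$ and $6$ are supported in the smooth locus. In degree $2$ we can use the exponential sequence, because $H^2(X,\OO_X)=H^2(\tilde X,\OO_{\tilde X})$.
\end{proof}

\section{Normal counterexamples}

We begin with a general construction. Let $g:W\to Z$ be a surjection of smooth projective varieties with connected fibres of positive dimension. Let $i:T\to W$ be a smooth, possibly disconnected, divisor such that $T+g^*H$ is very ample for some very ample $H$ on $Z$. We allow $Z$ to be a point. Fix $r\ge1$ and two points $o_1,o_2\in\PP^r$. Let $\tilde X$ be the blow up of $W\times\PP^r$ along $T\times\{o_1,o_2\}$, with exceptional divisor $G=G_1+G_2$. Let $E_\nu\cong W$ be the strict transform of $W\times\{o_\nu\}$. It meets $G_\nu$ transversally along $T$, and its conormal bundle is $\OO_W(T)^{r}$. The class $\zeta=T-G$ is trivial on $E=E_1\cup E_2$.

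\begin{lemma}\label{lemma:contract}
There is a birational morphism $\pi:\tilde X\to X$ onto a normal projective variety, which maps $E_1$ and $E_2$ via $g$ onto two disjoint copies of $Z$, and is an isomorphism over their complement. If $-K_W$ is $g$-ample, then $X$ has rational singularities.
\end{lemma}

\begin{proof}
The ideal of the centre is the sum of the ideals of $T\times\PP^r$ and $W\times\{o_1,o_2\}$. Both become globally generated after twisting by $T+H+2h$. So $\zeta+H+2h$ is base point free on $\tilde X$. Let $\pi$ be the Stein factorization of the map defined by $\zeta+2H+3h$. A curve $C$ is contracted precisely when it lies over a point $(z,o)\in Z\times\PP^r$ and $\zeta\cdot C=0$. If $o\ne o_1,o_2$, then $\zeta\cdot C=T\cdot C>0$. The fibre over $o_\nu$ is $E_\nu\cup G_\nu$. Here $G_\nu$ is the bundle of rank one quotients of $\OO_T\oplus\OO_T(T)^r$, with tautological class $\zeta$, and $E_\nu\cap G_\nu$ is the section given by the quotient $\OO_T$. As $T$ is $g$-ample, a contracted curve in $G_\nu$ lies in this section. Thus the contracted curves are exactly the curves in the fibres of the maps $E_\nu\to Z$. By rigidity, $E_\nu\to X$ factors through $Z$, and $\tilde X\to Z\times\PP^r$ factors through $X$. This shows that the two maps $Z\to X$ are closed immersions with disjoint images. The first statement follows from Zariski's main theorem.

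If $-K_W$ is $g$-ample, then relative Kodaira vanishing gives $R^bg_*\OO_W(nT)=0$ for $b>0$ and $n\ge0$. By our description of the conormal bundle and the theorem on formal functions, $R^b\pi_*\OO_{\tilde X}=0$ for $b>0$.
\end{proof}

Let $p>\dim Z$. We say that $a\in CH^{p-1}(T)$ is an {\em obstructing cycle} if
\begin{enumerate}
\item[(a)] $i_*a\in CH^p(W)$ is homologically trivial, with zero Abel--Jacobi invariant;
\item[(b)] $i_*a\ne i_*a'$ for every homologically trivial $a'\in CH^{p-1}(T)$.
\end{enumerate}

\begin{prop}\label{prop:obstr}
If an obstructing cycle exists, then $X$ has a Hodge cycle of degree $2p$ which is not motivic.
\end{prop}

\begin{proof}
For $b\in CH^*(T)$, let $\sigma_\nu(b)$ be its pullback to $G_\nu$, pushed forward to $\tilde X$. The blow up formula \cite[\S 6.7]{F} writes any element of $CH^p(\tilde X)$ uniquely as
$$\gamma=\gamma_0+\sum_{\nu=1}^2\sum_{e=0}^{r-1}\zeta^e\sigma_\nu(b_{\nu,e}),\qquad \gamma_0\in CH^p(W\times\PP^r),\quad b_{\nu,e}\in CH^{p-1-e}(T).$$
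The same formula holds in cohomology. So if $\gamma$ is homologically trivial, then so are the $b_{\nu,e}$. Since $\zeta|_E=0$,
\begin{equation}\label{eq:diff}
\gamma|_{E_1}-\gamma|_{E_2}=i_*(b_{1,0}-b_{2,0}).
\end{equation}

The class $\sigma_1(a)$ restricts to $i_*a$ on $E_1$ and to zero on $E_2$. By (a) and Mayer--Vietoris, its cohomology class comes from $H^{2p}(X)$. The kernel of $\pi^*$ on this group is a quotient of $H^{2p-1}(E)$. The obstruction to finding a lift which is a Hodge cycle is the image of the Abel--Jacobi invariant of $\sigma_1(a)|_E$; this is \cite[prop 2.3]{A}, applied to $E\rightrightarrows\tilde X\sqcup Z\sqcup Z$. So there is a Hodge cycle $\alpha$ with $\pi^*\alpha=[\sigma_1(a)]$.

If $\alpha$ were motivic, lemma~\ref{lemma:crit} would give a class $\gamma'$ homologous to $\sigma_1(a)$ with $\gamma'|_E=0$. Applying \eqref{eq:diff} to $\sigma_1(a)-\gamma'$ contradicts (b).
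\end{proof}

We will produce obstructing cycles from pairs $(B_0,z_0)$ of two types, indexed by $j\in\{0,1\}$.
\begin{itemize}
\item[$j=0$:] $B_0$ is a smooth projective surface, and $z_0\neq0$ is a zero cycle class of degree zero in the kernel of the Albanese map.
\item[$j=1$:] $B_0\subset\PP^5$ is a smooth cubic fourfold, and $z_0\ne0$ is the difference of two skew lines on a smooth cubic surface $B_0\cap\PP^3$.
\end{itemize}
Thus $\dim B_0=2j+2$, and $z_0$ has dimension $j$. Pairs of type $0$ exist by Mumford's theorem \cite{M2}. For type $1$, recall that the variety of lines on $B_0$ is a smooth connected fourfold, and that the incidence correspondence maps $H^{3,1}(B_0)\ne0$ injectively to its holomorphic $2$-forms \cite{BD}. By the argument of Bloch and Srinivas \cite{BS}, not all lines have the same class in $CH_1(B_0)$. So a very general pair of lines will do. The Hodge conjecture holds for $B_0$ in both cases \cite{Z}.

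The first construction is an instance of the Cayley trick.

\begin{lemma}\label{lemma:isolated}
Given a pair of type $j$ and $p\ge j+2$, there is an obstructing cycle in $CH^{p-1}(T)$ for some $T\subset W$ with $\dim W=2p-1$ and $Z$ a point. Both $W$ and $T$ satisfy the Hodge conjecture, and $W$ is Fano if $j=1$.
\end{lemma}

\begin{proof}
Put $B=B_0\times\PP^{p-j-2}$, $z=z_0\times pt\in CH^p(B)$ and $m=p-j$, so that $\dim B=m+2j$. The support of $z$ is smooth of dimension $j$. For a sufficiently ample $\ell$, there are sections $f_1,\ldots,f_m$ of $\ell$ which cut out transversally a smooth subscheme $\kappa:V\to B$ of dimension $2j$ containing this support \cite{AK}. If $j=1$, then $V$ is connected and $H^1(V)=H^1(B)=0$. So in both cases, $CH^j(V)$ and $CH^j(B)$ inject into cohomology. Set
$$W=B\times\PP^{m-1},\qquad T=\Big\{\sum y_nf_n=0\Big\}\subset W.$$
Then $T$ is a smooth very ample divisor of class $\ell+h$. It contains $P=V\times\PP^{m-1}$ in codimension $m-1$. Write $\iota:P\to T$ for the inclusion and $\tau:P\to V$ for the projection. Let $a$ be the cycle $z\times\PP^{m-1}$, regarded as a cycle on $T$. Then $i_*a$ is the pullback of $z$ to $W$, and (a) holds. (When $j=1$, $W$ has no odd cohomology.)

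To check (b), we use the ring homomorphism
$$\rho:CH^*(W)=CH^*(B)[h]/(h^m)\to CH^*(B)/(\ell^m),\qquad h\mapsto-\ell,$$
which kills $[T]$. We have $\rho(i_*a)=z$, and this is not zero modulo $\ell^m$. Indeed, if $z=\ell^mu$, then $u\in CH^j(B)$ is homologically trivial by hard Lefschetz, so $u=0$. It remains to show that $\rho(i_*a')=0$ when $a'$ is homologically trivial.

The complement $T-P$ is a projective bundle over $B-V$, with relative hyperplane class $h$. Therefore
$$a'=i^*w+\iota_*(v_0+v_1h),\qquad w\in CH^{p-1}(W),\quad v_0\in CH^j(V),\quad v_1\in CH^{j-1}(V),$$
where $v_1$ is a scalar, equal to zero if $j=0$. The normal bundle $N$ of $P$ in $T$ has total Chern class $(1+\ell)^m/(1+\ell+h)$. So $c_{m-1}(N)$ is a polynomial in $\ell$ and $h$, in which $h^{m-1}$ has coefficient $(-1)^{m-1}$. The self intersection formula gives
$$\tau_*\iota^*a'\equiv(-1)^{m-1}v_0 \mod \kappa^*CH^j(B).$$
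The left side is homologically trivial, hence zero. Thus $v_0\in\kappa^*CH^j(B)$, and $\rho(i_*a')=\kappa_*(v_0-v_1\ell)$ is a multiple of $[V]=\ell^m$, as required.

The Hodge conjecture holds for $B$ and $V$, hence for $W$ and for the blow up $B'$ of $B$ along $V$. On $B'$, the $f_n$ define a surjection from $\OO^m$ to a line bundle. The projective bundle of its kernel maps onto $T$, so the Hodge conjecture holds for $T$ as well.
\end{proof}

\begin{lemma}\label{lemma:pencil}
Given a pair of type $j$, there is an obstructing cycle in $CH^{j+1}(T)$ for some $T\subset W$ with $\dim W=2j+2$ and $Z=\PP^1$. Both $W$ and $T$ satisfy the Hodge conjecture, and $W$ is Fano if $j=1$.
\end{lemma}

\begin{proof}
Choose a pencil in a very ample system $|\ell|$ on $B_0$, whose base scheme $V$ is smooth of dimension $2j$ and contains the support of $z_0$. When $j=1$, we take $\ell=\OO(1)$ and let $V$ be the given cubic surface. Let $W\subset B_0\times\PP^1$ be the blow up along $V$, with its projection $g$ to $\PP^1$, and let $T=V\times\PP^1$ be the exceptional divisor. Then $T+2h=\ell+h$ is very ample. If $j=1$, then $-K_W=2\ell+h$ is ample. The statement about the Hodge conjecture is clear.

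Let $a=z_0\times pt$ on $T$. If $j=0$, then (a) holds because $W$ and $B_0$ have the same Albanese variety. If $j=1$, it holds because $H^2(W)$ is spanned by $\ell$ and $h$, and $H^5(W)=0$. Next,
$$CH^{j+1}(T)=CH^{j+1}(V)\oplus CH^j(V)\,h,$$
and $CH^j(V)$ injects into cohomology. So a homologically trivial class lies in the first summand, and its pushforward to $B_0$ is zero. The pushforward of $a$ is $z_0\ne0$. This proves (b).
\end{proof}

\begin{thm}\label{thm:counter}
Let $(B_0,z_0)$ be a pair of type $j$, and let $j+2\le p\le d-j-1$. There is a normal projective variety $X$ of dimension $d$, with
$$\dim\Sing X\le\max(0,2p-d),$$
which has a resolution satisfying the Hodge conjecture, and a Hodge cycle of degree $2p$ which is not motivic. It can be defined over any algebraically closed subfield of $\C$ over which $(B_0,z_0)$ is defined. If $j=1$, then $X$ has rational singularities.
\end{thm}

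\begin{proof}
If $a$ is an obstructing cycle for $T\subset W\to Z$, then $a\times pt$ is one for $T\times\PP^t\subset W\times\PP^t\to Z\times\PP^t$, as we see by pushing forward. This raises $p$, $\dim W$ and $\dim Z$ by $t$. Let $q=d-p\ge j+1$. We apply proposition~\ref{prop:obstr} to the following data.
\begin{itemize}
\item If $p\le q$, use lemma~\ref{lemma:isolated}, with $t=0$ and $r=d-2p+1$.
\item If $p>q\ge j+2$, use lemma~\ref{lemma:isolated} with $q$ in place of $p$, and with $t=p-q$ and $r=1$.
\item If $q=j+1$, use lemma~\ref{lemma:pencil}, with $t=p-j-2$ and $r=1$.
\end{itemize}
In each case $X$ has dimension $d$, and the base has dimension $\max(0,2p-d)$. The Hodge conjecture for $\tilde X$ follows from the blow up formula. All the choices can be made over the given field. The last statement follows from lemma~\ref{lemma:contract}.
\end{proof}

\section{Transversal singularities}

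We now show that condition (1) of theorem~\ref{thm:curves} cannot be relaxed for any singularity.

\begin{thm}\label{thm:sharp}
Let $(S_0,o)$ be a normal surface singularity whose link is not a rational homology sphere. There is a normal projective threefold $X$ with a Hodge cycle of degree $4$ which is not motivic, such that all but finitely many singular points of $X$ are analytically isomorphic to $(S_0,o)\times(\C,0)$.
\end{thm}

Products with projective spaces give examples in every dimension $d\ge3$. We need two lemmas.

\begin{lemma}\label{lemma:surface}
There is a normal projective surface $S$, all of whose singular points are isomorphic to $(S_0,o)$, with the following property. On a resolution $\tilde S$ with simple normal crossing exceptional curve $\Theta$, there is a $\Q$-divisor $D$ of degree zero on every component of $\Theta$, such that no $\Q$-divisor numerically equivalent to $D$ restricts to zero in $\Pic(\Theta)\otimes\Q$.
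\end{lemma}

\begin{proof}
By \cite[thm 3.8]{Ar}, we can assume that $o$ is the only singular point of a projective surface $S_0$. Let $\sigma:\tilde S_0\to S_0$ be a resolution with simple normal crossing exceptional curve $\Theta_0$. By hypothesis, $\Pic^0(\Theta_0)$ is a nonzero semiabelian variety, so $\Pic(\Theta_0)\otimes\Q$ has infinite dimension. It is spanned by smooth points. Hence there is a smooth point $e\in\Theta_0$ whose class is not in the span of the restrictions of the components of $\Theta_0$.

Choose a smooth connected curve $\Gamma\subset\tilde S_0$ through $e$, transversal to $\Theta_0$. Choose $t:\Gamma\to\PP^1$ with a zero of high order at $e$, and poles of high order at the other points of $\Gamma\cap\Theta_0$. Let $C\subset S_0\times\PP^1$ be the image of $(\sigma,t)$. It is smooth away from $o\times\PP^1$. Near $e$, the function $t$ lies in the conductor of the corresponding branch of $\sigma(\Gamma)$, so it is the pullback of a holomorphic function on $(S_0,o)$. The same holds for $1/t$ on the union of the other branches. Therefore the scheme $C\cap(o\times\PP^1)$ is reduced, with support in $\{0,\infty\}$.

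Let $S\subset S_0\times\PP^1$ be a general hypersurface of high degree containing $C$. It meets $o\times\PP^1$ in at least three points, all reduced, and $S\to S_0$ is \'etale at these. It is smooth elsewhere \cite{AK}. Its resolution $\tilde S=\tilde S_0\times_{S_0}S$ is a nef and big divisor in $\tilde S_0\times\PP^1$. By Kawamata--Viehweg vanishing, $\Pic^0(\tilde S_0)\to\Pic^0(\tilde S)$ is an isogeny. The exceptional curve $\Theta$ is a disjoint union of copies of $\Theta_0$. The graph of $t$ is a curve on $\tilde S$ which cuts out $e$ on the copy over $0$, and misses the copies over points other than $0$ and $\infty$. Let $D$ be Mumford's correction of this curve \cite{M1}, obtained by adding components of $\Theta$ so that all degrees become zero.

A class numerically equivalent to $D$ has the form $D+\lambda$ with $\lambda\in\Pic^0(\tilde S_0)\otimes\Q$. Suppose that it vanishes on $\Theta$. A copy of $\Theta_0$ missed by the graph shows that $\lambda|_{\Theta_0}=0$. The copy over $0$ then contradicts the choice of $e$.
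\end{proof}

The next lemma is in the spirit of the examples of Bloch, Nori and Schoen discussed in \cite{GGP}.

\begin{lemma}\label{lemma:cubic}
Let $\Theta$ be a connected projective curve with simple normal crossings, and let $\lambda\in\Pic(\Theta)\otimes\Q$. Fix $x\in\PP^2$. Let $\Omega$ be a dense open subset of the space of smooth cubics through $x$, and let $\mathcal{Z}\to\Omega$ be the universal cubic with the section $x$ removed. If $\lambda\times h=0$ in $H^4_M(\Theta\times\mathcal{Z},2)$, then $\lambda=0$.
\end{lemma}

\begin{proof}
Choose $A\in\Omega$ very general, so that every morphism $A\to\Pic(\Theta)$ is constant. The Mayer--Vietoris sequences for the normalization identify $H^2_M(-,1)$ with $\Pic(-)\otimes\Q$ for both $\Theta$ and $\Theta\times A$.

Work in an affine chart of $\PP^2$ containing $x$. For $b$ in a Zariski neighbourhood $A^\circ\subset A$ of $x$, the translate of $A$ which carries $b$ to $x$ belongs to $\Omega$. The pullback of $\mathcal{Z}$ to $A^\circ$ is $A\times A^\circ-\Delta$, and $h$ becomes the hyperplane class $h_1$ of the first factor. By the Gysin sequence, $\lambda\times h_1=\Delta_*\xi$ on $\Theta\times A\times A^\circ$, for some $\xi\in H^2_M(\Theta\times A^\circ,1)$. Pushing forward to $\Theta\times A^\circ$ gives $\xi=3\lambda\times1$. A second Gysin sequence now shows that on $\Theta\times A\times A$,
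$$\lambda\times(h_1-3\Delta)=\sum_{b\in A-A^\circ}\xi_b\times b,\qquad \xi_b\in\Pic(\Theta\times A)\otimes\Q.$$
Multiply by $\mu=\Delta-x\times A-A\times x$ and push forward to $\Theta$. Since $\mu\cdot h_1=0$ and $\mu\cdot\Delta=-2$, we obtain
$$6\lambda=\sum_b\left(\xi_b|_{\Theta\times b}-\xi_b|_{\Theta\times x}\right).$$
The right side is zero by the choice of $A$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sharp}]
Take $S,\tilde S,\Theta,D$ from lemma~\ref{lemma:surface}, a sufficiently ample $\ell$ on $S$, and a point $x\in\PP^2$. These data, and the components of $\Theta$, are defined over a countable algebraically closed field $k\subset\C$. Let $\Pi$ be the system of members of $|\ell+3h|$ on $S\times\PP^2$ which pass through $R=\Sing S\times\{x\}$. Its base locus is $R$. Embed $K=k(\Pi)$ into $\C$ over $k$, and let $X_0$ be the generic member.

The fibre of $X_0$ over $y\in\Sing S$ is a smooth cubic $Z_y$ through $x$. So $X_0\to S$ is smooth along $Z_y$, and $X_0$ is smooth away from these curves. Then $\tilde X_0=X_0\times_S\tilde S$ is a resolution, with exceptional divisor $E=\bigsqcup_y\Theta_y\times Z_y$.

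{\em The threefold.} Let $t$ be a rational function on $\PP^2$ which is a local coordinate at $x$ on each $Z_y$. It identifies a neighbourhood of $(y,x)$ in $X_0$ with the product of a neighbourhood $N_y$ of $y$ in $S$ and a disk. Write $\tilde S$ as the blow up of an ideal $I$ cosupported on $\Sing S$. Let $X$ be the normalized blow up of $X_0$ along the ideal which equals $(I,t)$ at the points of $R$ and is trivial elsewhere.

Consider the charts of the blow up in which an element $f\in I$ generates the ideal. Each is an open part of the product of a chart of $\tilde S$ with a line, with coordinate $t/f$, so it is smooth. The complement of these charts is the locus $I/t=0$, which has a single point over each point of $R$. Thus $X$ has only finitely many singular points over $R$, and its singularities are as stated. Moreover, the strict transform of the slice $N_y\times\{0\}$, given by $t/f=0$, is the resolution $\tilde N_y$ of $N_y$. It lies in the smooth locus $U$ of $X$.

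{\em The Hodge cycle.} Since $D$ has degree zero on the components of $\Theta$, its class lifts to some $u\in H^2(S,\Q)$. By strictness, it also lifts to some $u'\in F^1H^2(S,\C)$. Then $u-u'=\partial w$, where $\partial$ is the Mayer--Vietoris boundary and $w=(w_y)\in H^1(\Theta,\C)$. On $X_0$ we get
$$uh-u'h=3\sum_y\partial(w_y\times[x]),\qquad w_y\times[x]\in H^3(E,\C).$$
We claim that this pulls back to zero on $X$. Let $U_0$ be the smooth locus of $X_0$. The singular loci have dimension one, so duality identifies $H^4(X_0)\to H^4(X)$ with the map $H_2(U_0)\to H_2(U)$ induced by inclusion. It also identifies $\partial$ with the boundary map $H_3(\tilde X_0,U_0)\to H_2(U_0)$. The class $w_y\times[x]$ is the image of $w_y\in H^1(\Theta_y)\cong H_3(\tilde N_y,\tilde N_y-\Theta_y)$ under the inclusion of the slice. So its boundary is a cycle on $N_y-\{y\}$ which bounds in $\tilde N_y\subset U$. This proves the claim. Therefore the pullback $\alpha$ of $uh$ to $X$ is rational and lies in $F^2$.

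{\em The obstruction.} Suppose that $\alpha$ is motivic. Put $\Phi=\Theta\times\{x\}$ and $E^\circ=E-\Phi$. Choose a resolution of $X$ which maps to $\tilde X_0$, isomorphically outside $\Phi$. The map $E^\circ\to X$ factors through the smooth curves $Z_y-\{x\}$. So by lemma~\ref{lemma:crit} and pushforward, there is a class $\gamma\in CH^2(\tilde X_0)$ with
\begin{equation}\label{eq:gamma}
\gamma|_{E^\circ}=0,\qquad \deg(\gamma\cdot M)=\deg(Dh\cdot M)\quad\text{for all }M\in\Pic(\tilde S_k).
\end{equation}
We can assume that $\gamma$ is defined, and that these relations hold, over $K$. To see this, note that the motivic cohomology of $E^\circ$ commutes with direct limits of base rings, since Mayer--Vietoris expresses it through higher Chow groups of smooth varieties. So $\gamma$ and \eqref{eq:gamma} spread out over a smooth $K$-variety. Specialize to a closed point, take the norm down to $K$, and divide by the degree.

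We now argue as in the usual proofs of Franchetta type statements. Away from $\Phi$, the total space of the family $\Pi$ is a projective bundle over $\tilde S\times\PP^2$, whose relative hyperplane class comes from $\Pi$. Hence the Chow groups of its generic fibre are generated by restrictions from $(\tilde S\times\PP^2)_k$ and cycles on $\Phi$. Thus
$$\gamma=(c+D'h+bh^2)|_{\tilde X_0}+\Xi\times\{x\},$$
where $c\in CH^2(\tilde S_k)$, $D'\in CH^1(\tilde S_k)$, $b\in\Q$, and $\Xi$ is a $\Q$-divisor supported on $\Theta$. Put $D''=D'+b\ell/3$. Since $\tilde X_0$ has class $\ell+3h$, the second relation in \eqref{eq:gamma} says that
\begin{equation}\label{eq:num}
3D''+\Xi\ \text{ is numerically equivalent to }\ 3D.
\end{equation}
The terms $c$, $h^2$ and $\Xi\times\{x\}$ are represented by cycles disjoint from $E^\circ$, and $\ell$ is trivial on $\Theta$. So the first relation says that $D''|_{\Theta_y}\times h=0$ on $\Theta_y\times(Z_y-\{x\})$ for every $y$. This vanishing spreads out over a dense open subset of $\Pi$. The assignment $X_0\mapsto Z_y$ is a linear projection from $\Pi$ onto the space of cubics through $x$, and it has a linear section meeting this open set. Lemma~\ref{lemma:cubic} therefore gives $D''|_\Theta=0$.

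By \eqref{eq:num}, $\Xi$ now has degree zero on all components of $\Theta$, so $\Xi=0$. Thus $D''$ is numerically equivalent to $D$ and trivial on $\Theta$. This contradicts lemma~\ref{lemma:surface}.
\end{proof}

\section{Range of the cohomological Hodge conjecture}

We can now assemble the main result.

\begin{thm}\label{thm:range}
Let $0\le s<d$ and $1\le p\le d$. The following are equivalent.
\begin{enumerate}
\item Every Hodge cycle of degree $2p$ is motivic, on every projective variety of dimension $d$ with $\dim\Sing X\le s$ which has a resolution satisfying the Hodge conjecture.
\item Either $p=1$ or $2p>d+s$.
\end{enumerate}
When (2) fails, there is a normal counterexample to (1) defined over any given algebraically closed subfield of $\C$ other than $\overline{\Q}$.
\end{thm}

\begin{proof}
If (2) holds, apply \cite[thm 7.8]{A} or theorem~\ref{thm:high}. Otherwise $2\le p\le d-1$ and $s\ge\max(0,2p-d)$, so theorem~\ref{thm:counter} applies with $j=0$. By Green, Griffiths and Paranjape \cite[thm 2]{GGP}, any surface over $\overline{\Q}$ with $p_g\ne0$ has a nonzero rational Albanese kernel over the algebraic closure of $\Q(t)$. This field embeds into each of the fields in question, and rational Chow groups inject under extension of the ground field. So pairs of type $0$ exist over all of them.
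\end{proof}

\begin{cor}
Let $p\ne2$. Statement (1) holds for all varieties with rational singularities if and only if $p=1$, or $p\ge d-1$, or $2p>d+s$.
\end{cor}

\begin{proof}
Combine theorems~\ref{thm:range} and~\ref{thm:curves} with the case $j=1$ of theorem~\ref{thm:counter}.
\end{proof}

We have not settled the case of rational singularities with $p=2$ and $2p\le d+s$, $d\ge4$. Finally, we return to $\overline{\Q}$. The conjecture of Bloch and Beilinson predicts that the rational Albanese kernel of a smooth projective surface over $\overline{\Q}$ is zero.

\begin{cor}
Fix a triple $(d,s,p)$ for which (2) fails. If (1) holds for all normal varieties defined over $\overline{\Q}$, then the Bloch--Beilinson conjecture holds for every smooth projective surface over $\overline{\Q}$.
\end{cor}

\begin{proof}
A surface violating the conjecture gives a pair of type $0$ over $\overline{\Q}$. Apply theorem~\ref{thm:counter}.
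\end{proof}

Thus for each triple $(d,s,p)$, Arapura's conjecture either follows from the usual Hodge conjecture on a resolution, with no arithmetic hypothesis, or else it contains the Bloch--Beilinson conjecture for surfaces.

\end{document}
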